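# Jenkins–Strebel Differentials from a Dirichlet Problem on Annular Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Riemann surface carries a Jenkins–Strebel differential with prescribed core curves and heights ([Ren], [HM]). The differential is the Hopf differential of a real-valued function that minimizes the Dirichlet integral on the annular covers of the curves, subject to one almost-everywhere constraint. Rellich's theorem supplies the function, Weyl's lemma its regularity, and the coarea formula the cylinders.

## §1 Introduction

Quadratic differentials with closed trajectories go back to Jenkins [Je] and Strebel [Str1], who obtained them from extremal problems for ring domains. Renelt [Ren] and Hubbard and Masur [HM] proved that one may prescribe the homotopy classes of the cylinders together with their heights $h_j$. Wolf approached this theorem through harmonic maps to graphs [W1], and then treated general measured foliations through maps to trees [W2]. Another proof is due to Liu [Liu]. The purpose of this note is a proof that needs no regularity theory for harmonic maps and no compactness theorem for conformal maps.

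The simplest earlier proof I know is the ring-domain argument in Strebel's book ([Str2; Theorem 21.1]; compare [Ren]). It minimizes $\sum h_j^2/M_j$ over disjoint ring domains of moduli $M_j$, deforms an extremal system, and applies Weyl's lemma. We keep that last step and simplify what surrounds it. With ring domains, one must uniformize the competitors and extract a normal limit. One must then show that the limit is nondegenerate, injective, disjoint and in the right homotopy classes, and finally estimate the moduli of the deformed domains. Our competitors are functions on one fixed surface. They form a weakly closed class that is preserved by the deformations, so existence takes a few lines and the variation is an identity. The price is one application of the coarea formula. Compared with [W1], we also dispense with harmonic replacement, with the approximation of graphs with boundary, and with the classification of non-closed trajectories.

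Several ideas are borrowed. Using a Hopf differential to produce the solution is the plan of [W1] and [W2], and our function can be read as the edge coordinates of a map to a tree. Its holomorphicity is the classical domain-variation argument [S]. Disjointness almost everywhere is the standard constraint in segregation problems [CTV], [CL]. Deriving Lipschitz bounds from a holomorphic Hopf differential is also known; see [IKO] for a much harder case. What I have not found elsewhere is the formulation on annular covers and the resulting short route to the theorem.

In outline, the argument runs as follows. On the annular cover of the $j$th curve, take a function going from $0$ at one end to $h_j$ at the other. Require that the regions where these functions are in transit do not overlap when projected to the surface, and minimize the total energy. The Hopf differential $\Phi$ of a minimizer is holomorphic. Its modulus bounds the energy density, so the minimizer is Lipschitz. Almost every level set has finite length and therefore consists of closed leaves of $\Phi$. These leaves fill a cylinder of height at least $h_j$, and minimality forces equality.

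Section 2 sets up the variational problem and computes its first variation, and §3 proves the theorem. The appendix proves that a minimizer exists and extends the argument to open surfaces.

## §2 Notation and Background

### 2.1 Quadratic Differentials

Until the closing remarks, $\mathcal R$ is a closed Riemann surface. Homotopies of closed curves are free and ignore orientation. An *admissible system* is a family $\gamma_1,\dots,\gamma_k$ of disjoint Jordan curves, none null-homotopic and no two homotopic. We may take them to be smooth.

Let $\Phi\not\equiv0$ be a holomorphic quadratic differential. Away from its zeros there are natural coordinates $\zeta=\xi+i\eta$ in which $\Phi=d\zeta^2$. The vertical foliation is given by $\xi=\mathrm{const}$, with transverse measure $|d\xi|$. A *leaf* is a maximal curve $\xi=\mathrm{const}$ avoiding the zeros. Lengths and areas refer to the flat metric $|\Phi|$. We use one standard fact about leaves, in genus at least two [Str2; §§9, 14].

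**(Q)** *A closed leaf is not null-homotopic. The closed leaves homotopic to a given one fill an open flat cylinder $\{0<\xi<H,\ \eta\in\mathbb R/\ell\mathbb Z\}$, of height $H$ and circumference $\ell$. The boundary of this cylinder is a finite union of zeros and of leaves joining zeros.*

The first two assertions come from Gauss–Bonnet. A compact subsurface $S$ bounded by closed leaves contains $-2\chi(S)$ zeros. So $S$ is never a disk, and if it is an annulus it is a flat cylinder.

A measured foliation made of cylinders and compact singular leaves is determined up to Whitehead equivalence by the homotopy classes and heights of its cylinders [FLP; Exposé 5].

### 2.2 Energy-Minimizing Functions

Suppose that $\mathcal R=\mathbb H/\Gamma$ has genus at least two. Fix an admissible system $\gamma_1,\dots,\gamma_k$ and positive numbers $h_1,\dots,h_k$. If $g_j\in\Gamma$ represents $\gamma_j$, then $g_j$ is hyperbolic, so the annular cover $\mathcal R_j=\mathbb H/\langle g_j\rangle$ is conformally a bounded cylinder $(0,a_j)\times\mathbb R/\mathbb Z$. Let
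$$p:\widehat{\mathcal R}=\mathcal R_1\sqcup\dots\sqcup\mathcal R_k\longrightarrow\mathcal R$$
be the projection. Its fibers are countable, so it preserves null sets in both directions.

Let $\mathcal H$ be the affine space of real functions $u\in H^1(\widehat{\mathcal R})$ with boundary values $0$ and $h_j$ at the left and right ends of each $\mathcal R_j$. Equivalently, $\mathcal H$ is the closure of the set $\mathcal H_0$ of smooth functions that equal these constants near the ends. The energy
$$E(u)=\int_{\widehat{\mathcal R}}|du|^2$$
is conformally invariant. By Poincaré's inequality, $E(u-v)^{1/2}$ is equivalent to the $H^1$ distance on $\mathcal H$. Put
$$A_j(u)=\{x\in\mathcal R_j: u(x)\neq0,\ u(x)\ne h_j\},\qquad A(u)=\textstyle\bigcup_jA_j(u).$$
Our class of competitors $\mathcal U$ consists of those $u\in\mathcal H$ for which
$$\text{almost every fiber of }p\text{ contains at most one point of }A(u).\tag{$*$}$$

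**Example.** Take disjoint compact annuli $N_j\subset\mathcal R$ with cores homotopic to $\gamma_j$. On each, take a Lipschitz function $f_j$ equal to $0$ on one boundary curve and to $h_j$ on the other. The annulus $N_j$ lifts homeomorphically to an annulus separating the ends of $\mathcal R_j$. Lift $f_j$ or $h_j-f_j$, whichever vanishes on the left, and extend by constants. The result belongs to $\mathcal U$ and has energy $\sum_j\int_{N_j}|df_j|^2$. In particular, $\mathcal U$ is not empty.

The *Hopf differential* of $u\in\mathcal U$ is the measurable quadratic differential on $\mathcal R$ given in a coordinate disk by
$$\Phi=\phi\,dz^2,\qquad \phi=\sum_{\text{sheets of }p}4u_z^2 .$$
The gradient of a Sobolev function vanishes almost everywhere on each level set, so $du=0$ almost everywhere off $A(u)$. By $(*)$, at almost every point the sum has at most one nonzero term. Hence
$$4u_z^2\,dz^2=\mathbf 1_{A(u)}\,p^*\Phi\quad\text{a.e.},\qquad \int_{\mathcal R}|\Phi|=E(u)>0. \tag{1}$$

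**Proposition.** *If $u$ minimizes $E$ on $\mathcal U$, then $\Phi$ is holomorphic.*

**Proof.** Let $\psi$ be a smooth complex-valued function with compact support in a coordinate disk $D$. For small real $t$, the map $F(z)=z+t\psi(z)$ is a diffeomorphism of $D$. Let $\widehat F$ act as $F$ on every sheet over $D$ and as the identity elsewhere.

This is a quasiconformal diffeomorphism of $\widehat{\mathcal R}$, isotopic to the identity. Composition with $\widehat F^{-1}$ preserves $\mathcal H_0$ and changes energies by a bounded factor, so it preserves $\mathcal H$. It also preserves $(*)$, because $\widehat F$ takes fibers to fibers. Thus $u\circ\widehat F^{-1}\in\mathcal U$.

Put $\nu=F_{\bar z}/F_z=t\psi_{\bar z}+O(t^2)$. By a change of variables, the energy of $u\circ\widehat F^{-1}$ on one sheet is
$$4\int_D\frac{|u_{\bar z}-\nu u_z|^2}{1-|\nu|^2}\,dx\,dy .$$
Expanding, with $u_{\bar z}=\overline{u_z}$, and summing over the sheets gives
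$$E(u\circ\widehat F^{-1})-E(u)=2\int_D\frac{|\nu|^2|\phi|-\operatorname{Re}(\nu\phi)}{1-|\nu|^2}\,dx\,dy=-2t\operatorname{Re}\int_D\phi\,\psi_{\bar z}\,dx\,dy+O(t^2).$$
The coefficient of $t$ must vanish, both for $\psi$ and for $i\psi$. So the integrable function $\phi$ satisfies $\phi_{\bar z}=0$ weakly, and by Weyl's lemma it is holomorphic. ∎

## §3 Main Result

Let $\gamma_1,\dots,\gamma_k$ be an admissible system on $\mathcal R$, and let $h_1,\dots,h_k$ be positive numbers. Let $(\mathcal F,\mu)$ be a measured foliation consisting of compact singular leaves and of cylinders with core curves $\gamma_j$ and heights $h_j$.

**Theorem 1** ([Ren], [HM]). *The measured foliation $(\mathcal F,\mu)$ is Whitehead equivalent to the vertical foliation of some holomorphic quadratic differential $\Phi$ on $\mathcal R$.*

**Proof of Theorem 1.** The sphere has no admissible system. On a torus we have $k=1$, and we may write $\mathcal R=\mathbb C/(i\mathbb Z+\tau\mathbb Z)$ with $\gamma_1$ homotopic to the image of the imaginary axis. Then $\Phi=(h_1/\operatorname{Re}\tau)^2dz^2$ is the required differential. So assume that the genus is at least two.

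By Theorem 2 of the appendix, some $u\in\mathcal U$ minimizes $E$. Its Hopf differential $\Phi$ is holomorphic and not identically zero. Give $\widehat{\mathcal R}$ the metric $|p^*\Phi|$, which is complete because $\mathcal R$ is compact. Write $A=A(u)$ and $A_j=A_j(u)$.

By (1), the gradient of $u$ is locally bounded, so we may take $u$ to be locally Lipschitz. Then $A$ is open, and $(*)$ implies that **$p$ is injective on $A$**. Indeed, two points of $A$ in one fiber would have neighborhoods in $A$ with the same projection.

In a natural coordinate, (1) reads $(u_\xi-iu_\eta)^2=\mathbf 1_A$. Therefore $u_\eta=0$ and $|du|=\mathbf 1_A$ almost everywhere. In particular, **$u$ is constant on each leaf of $p^*\Phi$**.

**Lemma.** *For each $j$, the differential $\Phi$ has a cylinder $C_j$ of closed leaves homotopic to $\gamma_j$, and its height satisfies $H_j\ge h_j$.*

**Proof of Lemma.** Let $L_t=\{x\in\mathcal R_j:u(x)=t\}$. The coarea formula [EG; §3.4] states that
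$$\int_B|du|=\int_{\mathbb R}\operatorname{length}(B\cap L_t)\,dt$$
for measurable $B\subset\mathcal R_j$. Since $|du|=\mathbf 1_A$, it gives
$$\int_{\mathbb R}\operatorname{length}(L_t)\,dt=\operatorname{area}(A_j)\le E(u)<\infty. \tag{2}$$
Call $t\notin\{0,h_j\}$ *good* if $L_t$ has finite length and contains no zero of $p^*\Phi$. There are only countably many zeros, so almost every $t$ is good. By the coarea formula again, almost every point of $A_j$ lies on a good level.

A good level $L_t$ is a union of leaves, and each of them is closed. Otherwise such a leaf would be an arc of finite length, and by completeness it would have an endpoint. That endpoint would lie in $L_t$, so it would not be a zero, and the leaf could be continued through it.

Each of these closed leaves lies in $A$, so it projects homeomorphically to a closed leaf of $\Phi$. By (Q) it is not null-homotopic. Being a simple closed curve in the annulus $\mathcal R_j$, it is therefore a core curve, and its projection is homotopic to $\gamma_j$.

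The function $u$ is continuous on the connected surface $\mathcal R_j$ and has boundary values $0$ and $h_j$. So $L_t$ is nonempty for every $t\in(0,h_j)$, and closed leaves homotopic to $\gamma_j$ do exist. Let $C_j$ be the cylinder they fill, with height $H_j$ and circumference $\ell_j$.

Each good level with $0<t<h_j$ has length at least $\ell_j$. Also, $p$ maps almost all of $A_j$ injectively into $C_j$. Hence (2) gives
$$h_j\ell_j\le\operatorname{area}(A_j)\le\operatorname{area}(C_j)=H_j\ell_j .\qquad∎$$

**Conclusion of the proof of Theorem 1.** The cylinders $C_j$ are disjoint, since no two of the $\gamma_j$ are homotopic. Apply the Example to the annuli $\{\epsilon\le\xi\le H_j-\epsilon\}\subset C_j$, with $f_j$ an affine function of $\xi$. This gives a competitor of energy $\sum_jh_j^2\ell_j/(H_j-2\epsilon)$. Letting $\epsilon\to0$, and using (1), the minimality of $u$ and the Lemma, we obtain
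$$\sum_jH_j\ell_j\ \le\ \int_{\mathcal R}|\Phi|\ =\ E(u)\ \le\ \sum_j\frac{h_j^2\,\ell_j}{H_j}\ \le\ \sum_jH_j\ell_j .$$
Thus equality holds throughout. Equality in the last step says that $H_j=h_j$ for every $j$. Equality in the first says that the cylinders have full area, so their closures cover $\mathcal R$.

By (Q), the complement of the cylinders is then a finite union of zeros and leaves joining zeros. So the vertical foliation of $\Phi$ consists of compact singular leaves and of cylinders with the same homotopy classes and heights as those of $(\mathcal F,\mu)$. The two foliations are therefore Whitehead equivalent. ∎

## §4 Appendix

It remains to produce the minimizer.

**Theorem 2.** *The energy $E$ attains its infimum on $\mathcal U$.*

**Proof.** Let $u_n\in\mathcal U$ be a minimizing sequence. By Poincaré's inequality it is bounded in $H^1(\widehat{\mathcal R})$. By Rellich's theorem, a subsequence converges weakly in $H^1$ and almost everywhere to a function $u$. The closed affine space $\mathcal H$ is weakly closed, so $u\in\mathcal H$. Moreover, $E(u)\le\liminf E(u_n)$.

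To check $(*)$, discard the null set of fibers on which either the convergence fails at some point or $(*)$ fails for some $u_n$. If a remaining fiber contained two points of $A(u)$, then both would lie in $A(u_n)$ for large $n$, which is impossible. Hence $u\in\mathcal U$. ∎

**Remarks.** 1) The argument extends to an open surface $\mathcal R$, provided that no $\gamma_j$ is homotopic to a loop around a puncture. In that case the covers $\mathcal R_j$ are again bounded cylinders. The conclusion is that there is an integrable holomorphic $\Phi$ whose cylinders $C_j$ are homotopic to $\gamma_j$, have heights $h_j$, and fill $\mathcal R$ up to a null set.

The first two assertions of (Q) still hold, the heights being finite because the area is. The only other use of compactness on the way to this conclusion was to show that the leaves in a good level are closed. In general, the same continuation argument shows that a non-closed leaf in a good level must leave every compact subset of $\mathcal R_j$. We exclude this for almost every $t$.

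Choose $v_n\in\mathcal H_0$ converging to $u$ in $H^1$ and almost everywhere. Since $u_\eta=0$,
$$\int_{A_j}|\partial_\eta v_n|\le\operatorname{area}(A_j)^{1/2}\,E(v_n-u)^{1/2}\longrightarrow0 .$$
By the coarea formula we may pass to a subsequence such that two things hold for almost every good $t$. The variation of $v_n$ along the leaves in $L_t$ tends to $0$, and $v_n\to t$ at almost every point of $L_t$. On a leaf that leaves every compact set, each $v_n$ takes the value $0$ or $h_j$. Such a leaf would therefore force $t\in\{0,h_j\}$, a contradiction.

2) The annular covers retain information that the homotopy class of the projection to the leaf space loses. For a single nonseparating curve the leaf space is a circle, and that homotopy class records only the homology class of the curve. In genus at least two, homologous simple curves need not be homotopic. On $\mathcal R_j$, by contrast, every essential simple closed curve projects to a curve homotopic to $\gamma_j$. This is why no further topological argument was needed in §3.
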